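\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{float,algorithm,algorithmic}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{proposition}[theorem]{Proposition}
\renewcommand{\algorithmicrequire}{\textbf{Input:}}
\renewcommand{\algorithmicensure}{\textbf{Output:}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cX}{\mathcal{X}}

\title{A Short Proof of Approximate Group Fairness for Clustering}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A choice of $k$ centers for $n$ agents in a metric space is in the $(\alpha,\beta)$-core if no coalition of at least $\alpha n/k$ agents can cut its total distance by a factor greater than $\beta$ by moving to one new center. The main theorem of [Li et al., ICML 2021] says that this core is non-empty for every $\alpha>1$ and $\beta=\max\{4,\frac{2}{\alpha-1}+3\}$. We prove the theorem from scratch in a few lines. As long as some coalition blocks, we open the center requested by the cheapest one. Markov's inequality and the triangle inequality show that this happens at most $k$ times. A second short argument lowers the factor to $1+\frac{\max\{\alpha,2\}}{\alpha-1}$. This improves the bound $\frac{2\alpha}{\alpha-1}$ of Kellerhals and Peters, and is optimal for $1<\alpha\le2$.
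\end{abstract}

\section{Introduction}

When the data points of a clustering problem are people, a solution of low total cost may still neglect a large group of them. Chen et al.\ \cite{chen} addressed this by giving every group of $n/k$ agents a claim to one of the $k$ centers. Li et al.\ \cite{li} let the members of a group compensate each other, so that the group judges a solution by its total distance.

An instance consists of a metric space $(\cX,d)$, a multiset $\cN\subseteq\cX$ of $n$ agents, a non-empty set $\cM\subseteq\cX$ of feasible locations, and a positive integer $k$. A \emph{$k$-clustering} $Y$ is a choice of $k$ centers from $\cM$, and agent $i$ pays $d(i,Y)=\min_{y\in Y}d(i,y)$. The claims of all groups cannot always be met together.

\begin{example}\label{ex:star}
Four villages of $20$ residents each lie 1km from a common junction, where another $10$ people live. Three clinics are to be built in the villages, so any $30$ people have a claim to one. Some village is left without a clinic. Its residents and those of the junction travel 50km in total, and would travel only 10km to a clinic in that village.
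\end{example}

This leads to relaxing both the size of a group and the gain it must show.

\begin{definition}[Approximate Core \cite{li}]\label{def:core}
Let $\alpha,\beta\ge1$. A pair $(S,y)$ with $S\subseteq\cN$ and $y\in\cM$ \emph{blocks} $Y$ if
\[
|S|\ge\alpha\cdot\frac nk
\qquad\text{and}\qquad
\beta\sum_{i\in S}d(i,y)<\sum_{i\in S}d(i,Y).
\]
The \emph{$(\alpha,\beta)$-core} is the set of $k$-clusterings that no pair blocks.
\end{definition}

If only one of the two parameters is relaxed, no constant suffices in general metric spaces \cite{li}. The main theorem of Li et al.\ \cite[Theorem 19]{li} is that constants do suffice when both are relaxed:
\begin{equation}\label{eq:target}
\text{for every $\alpha>1$, every instance has a non-empty $\Bigl(\alpha,\max\Bigl\{4,\frac{2}{\alpha-1}+3\Bigr\}\Bigr)$-core.}
\end{equation}

\subsection{Main Contribution}

We give a simpler proof of \eqref{eq:target}, and then determine the best factor $\beta$ for $\alpha\le2$. Table \ref{tab:results} compares the bounds.

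\begin{table}[htbp]
\caption{Bounds on $\beta$ in general metric spaces, for $\alpha>1$.}
\label{tab:results}
\vskip 0.1in
\centering
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{|c|l|c|c|}
\hline
 & Reference & $\beta$ & At $\alpha=2$\\
\hline
Upper Bound & Li et al.\ \cite{li} & $\max\{4,\,3+\frac{2}{\alpha-1}\}$ & $5$\\
 & Kellerhals and Peters \cite{kp} & $2+\frac{2}{\alpha-1}$ & $4$\\
 & Thm \ref{thm:main} (the short proof) & $3+\frac{2}{\alpha-1}$ & $5$\\
 & Thm \ref{thm:sharp} & $1+\frac{\max\{\alpha,2\}}{\alpha-1}$ & $3$\\
\hline
Lower Bound & Thm \ref{thm:lb} & $1+\frac{2}{\alpha-1}$ & $3$\\
\hline
\end{tabular}
\end{table}

\paragraph{A Short Proof.}
The earlier proofs first build a clustering by a rule that does not refer to the core, and then estimate the cost of an arbitrary coalition under it. The proof in \cite{li} runs the ball-growing algorithm of \cite{chen}, and uses a lemma to shrink the coalition to size exactly $\lceil\alpha n/k\rceil$. It then divides the coalition into near and far members and bounds a separate ratio for each part, with a case distinction for the first. Kellerhals and Peters \cite{kp} go through intermediate fairness notions. To pass from proportional fairness to the core, they sort the coalition, extract well-served members inductively, and estimate the remaining members separately.

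In Section \ref{sec:short} we work from Definition \ref{def:core} itself. We keep granting the request of the blocking coalition with the least average distance until none is left. The result is unblocked by construction, so no coalition's cost under it has to be estimated. It only remains to count the centers, and each center is surrounded by $n/k$ agents of its own. The proof has no auxiliary lemma, intermediate fairness notion, rounding of coalition sizes or case analysis.

\paragraph{A Tight Factor.}
Section \ref{sec:tight} is not needed for \eqref{eq:target}. It shows that the stronger bound of \cite{kp}, and the polynomial running time in \cite{li,kp}, can also be obtained by a short argument. We integrate the stopping condition of the ball-growing algorithm over the radius. This single step gives a smaller factor than that of \cite{kp} for every $\alpha>1$, and the stars of Example \ref{ex:star} show that the factor is optimal for $\alpha\le2$.

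\subsection{Other Related Works}

{\em Core Fairness.}
The works closest to ours are \cite{li} and \cite{kp}. The factor $\frac{2\alpha}{\alpha-1}$ of \cite{kp}, the best previous bound that we know, holds for every clustering satisfying \emph{metric justified representation} (mJR), an axiom adapted from Brill and Peters \cite{bp}. Kalayci et al.\ \cite{kkk} obtain a factor of about $1+6.71\frac{\alpha}{\alpha-1}$ using only the agents' rankings of the locations. They also give instances in which the core is empty for $\beta=1+\frac1{2\alpha}$ and, with $\alpha$ close to $1$, for $\beta=\frac{1}{4(\alpha-1)}$. The ratio $\frac{\alpha+1}{\alpha-1}$ appears in \cite{kp} as the performance of one particular proportionally fair clustering. Our lower bound uses the same pattern of distances, but applies to every clustering of the instance.

{\em Proportional Fairness.}
If every member of a blocking coalition must gain, one obtains the notion of Chen et al.\ \cite{chen}, studied further in \cite{ms}. Their ball-growing algorithm, Greedy Capture, achieves the factor $1+\sqrt2$ for that notion. Recently Cookson et al.\ \cite{cdo} used Scarf's theorem to reach the optimal factor $2$ when $\cN\subseteq\cM$.

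{\em Filtering and Ball Packing.}
The tools of Section \ref{sec:short} are classical. Turning an average distance into a heavy ball by Markov's inequality is the filtering technique of Lin and Vitter \cite{lv}. Selecting disjoint balls in order of increasing radius is standard in facility location \cite{cgts,mp}, and is used for fair clustering in \cite{jkl,cdo}. Charging $n/k$ agents to each center goes back to \cite{chen}. Our contribution is to apply these tools directly to the blocking coalitions.

\section{Preliminaries}\label{sec:prelim}

We set $d(i,\emptyset)=\infty$. For a non-empty group $S$ and a location $y$, the \emph{price} of $(S,y)$ is the average distance
\[
\mu(S,y)=\frac1{|S|}\sum_{i\in S}d(i,y).
\]
Removing centers never lowers a distance, so \emph{a pair that blocks $Y$ also blocks every subset of $Y$}. In particular, it suffices to find an unblocked set of at most $k$ centers, and to add the missing ones arbitrarily. Since $\beta\ge1$, a pair $(S,y)$ with $y\in Y$ never blocks $Y$, so the requirement $y\notin Y$ in \cite{li} is automatic.

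The algorithm in \cite{li} presupposes that minima over $\cM$ are attained, and we adopt the same convention: every group has a best location in $\cM$, for total distance in Section \ref{sec:short} and for maximum distance in Section \ref{sec:tight}. This holds if $\cM$ is finite, compact, or a closed subset of a Euclidean space. As there are finitely many groups, the minima in our algorithms then exist. Appendix \ref{app} explains how to do without the convention.

\section{$(\alpha,\beta)$-Core: A Short Proof}\label{sec:short}

Our algorithm $ALG_c$, shown in Algorithm \ref{alg:cheap}, always serves the cheapest blocking coalition.

\begin{algorithm}[H]
\caption{\bf $ALG_c(\alpha,\beta)$ for General Metric Space.}
\label{alg:cheap}
\begin{algorithmic}[1]
\REQUIRE An instance and parameters $\alpha,\beta$
\ENSURE A set $Y$ of centers
\STATE $Y\leftarrow\emptyset$
\WHILE{some pair blocks $Y$}
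\STATE Take a blocking pair $(S,y)$ of least price, and add $y$ to $Y$.
\ENDWHILE
\end{algorithmic}
\end{algorithm}

The core only grows with $\beta$, so the following theorem contains \eqref{eq:target}.

\begin{theorem}\label{thm:main}
For every $\alpha>1$, every instance has a non-empty $(\alpha,\beta)$-core with $\beta=3+\frac2{\alpha-1}$.
\end{theorem}

\begin{proof}
Let $r=\frac{\alpha}{\alpha-1}$, so that $\beta=1+2r$. It suffices to show that $ALG_c(\alpha,\beta)$ stops within $k$ rounds. Let $(S_j,y_j)$ be the pair taken in round $j$, let $\mu_j$ be its price, and let $B_j$ be the set of agents within distance $r\mu_j$ of $y_j$.

By Markov's inequality, at most $|S_j|/r$ members of $S_j$ lie outside $B_j$ (none if $\mu_j=0$). Hence $|B_j|\ge(1-\frac1r)|S_j|=|S_j|/\alpha\ge n/k$.

Let $j<\ell$. Since $Y$ only grows, $(S_\ell,y_\ell)$ was already blocking in round $j$, so $\mu_j\le\mu_\ell$. This pair also blocks $\{y_j\}$, so by the triangle inequality
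\[
(1+2r)\,\mu_\ell<\mu(S_\ell,y_j)\le\mu_\ell+d(y_\ell,y_j).
\]
Thus $d(y_\ell,y_j)>2r\mu_\ell\ge r\mu_j+r\mu_\ell$, and $B_j\cap B_\ell=\emptyset$. There are at most $k$ disjoint sets of at least $n/k$ agents, and so at most $k$ rounds.
\end{proof}

\section{$(\alpha,\beta)$-Core: A Tight Factor for $\alpha\le2$}\label{sec:tight}

We now ask how small $\beta$ can be.

\subsection{Lower Bound}

\begin{theorem}\label{thm:lb}
For every $\alpha>1$ and $1\le\beta<1+\frac2{\alpha-1}$, some instance has an empty $(\alpha,\beta)$-core.
\end{theorem}

\begin{proof}
Choose positive integers $p,h$ with $\frac{\beta-1}{2}<\frac ph<\frac1{\alpha-1}$. Take a star with $k+1$ leaves and unit edges, and let $\cM$ be the set of leaves. Place $p$ agents at each leaf and $h$ agents at the hub. As $k$ grows, $\alpha\frac nk=\alpha p+\alpha\frac{p+h}{k}$ tends to $\alpha p<p+h$, so we may fix $k$ with $\alpha\frac nk\le p+h$.

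Any $k$-clustering $Y$ misses some leaf $y$. The $p+h$ agents at $y$ and at the hub have total distance $2p+h$ to $Y$ and total distance $h$ to $y$. Since $2p+h>\beta h$, they block $Y$.
\end{proof}

\subsection{Upper Bound}

For a set $Y$ of centers, a location $y$ and a radius $t\ge0$, let
\[
W_Y(y,t)=\{i\in\cN \mid d(i,y)\le t<d(i,Y)\}.
\]
Algorithm \ref{alg:greedy} is Greedy Capture \cite{chen}, the algorithm used in \cite{li}, written so that its stopping condition is the axiom mJR of \cite{kp}. For finite $\cM$ it runs in polynomial time, because only the radii $t=d(i,y)$ need to be examined.

\begin{algorithm}[H]
\caption{\bf $ALG_g$ for General Metric Space.}
\label{alg:greedy}
\begin{algorithmic}[1]
\REQUIRE An instance
\ENSURE A set $Y$ of centers
\STATE $Y\leftarrow\emptyset$
\WHILE{$|W_Y(y,t)|\ge n/k$ for some $y\in\cM$ and $t\ge0$}
\STATE Take such a pair $(y,t)$ with least $t$, and add $y$ to $Y$.
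\ENDWHILE
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:sharp}
$ALG_g$ opens at most $k$ centers. For every $\alpha>1$, its output is in the $(\alpha,\beta)$-core with $\beta=1+\frac{\max\{\alpha,2\}}{\alpha-1}$.
\end{theorem}

\begin{proof}
The sets $W_Y(y,t)$ shrink as $Y$ grows, so the chosen radii never decrease. After a round with radius $t$, the agents of the chosen set are within $t$ of $Y$, and therefore belong to no set chosen later. Hence there are at most $k$ rounds. The output $Y$ is non-empty and satisfies $|W_Y(y,t)|<n/k$ for all $y$ and $t$.

Fix $y\in\cM$ and $S\subseteq\cN$ with $|S|\ge\alpha n/k$. Write $a_i=d(i,Y)$, $b_i=d(i,y)$ and $\rho=d(y,Y)$. The triangle inequality gives $|a_i-\rho|\le b_i$. Agent $i$ belongs to $W_Y(y,t)$ exactly when $b_i\le t<a_i$, so
\begin{equation}\label{eq:int}
\sum_{i\in S}\bigl(\min\{a_i,\rho\}-b_i\bigr)\le\int_0^\rho|W_Y(y,t)|\,dt\le\frac nk\,\rho\le\frac{|S|}{\alpha}\,\rho.
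\end{equation}
Let $c_i=\alpha\min\{a_i,\rho\}-\rho$. Then \eqref{eq:int} says that $\sum_{i\in S}c_i\le\alpha\sum_{i\in S}b_i$. The difference $(\alpha-1)a_i-c_i$ equals $(\alpha-1)(a_i-\rho)$ if $a_i\ge\rho$, and $\rho-a_i$ otherwise, so it is at most $\max\{\alpha-1,1\}\,b_i$. Summing over $S$,
\[
(\alpha-1)\sum_{i\in S}a_i\le\bigl(\alpha+\max\{\alpha-1,1\}\bigr)\sum_{i\in S}b_i=(\alpha-1)\,\beta\sum_{i\in S}b_i .
\]
Thus $(S,y)$ does not block $Y$.
\end{proof}

The second paragraph of the proof uses only the stopping condition, so the bound holds for every $k$-clustering that satisfies mJR. For $1<\alpha\le2$, Theorems \ref{thm:lb} and \ref{thm:sharp} match: the least $\beta$ for which the $(\alpha,\beta)$-core is always non-empty is $\frac{\alpha+1}{\alpha-1}$.

\section{Conclusion}

We showed that an approximate core clustering can be reached by repeatedly serving the cheapest blocking coalition, which reduces the theorem of Li et al.\ to a count of disjoint balls. We also found the optimal factor for $\alpha\le2$.

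Two questions remain. For $\alpha>2$, our bounds place the optimal factor between $1+\frac2{\alpha-1}$ and $2+\frac1{\alpha-1}$. Also, our lower bound forbids a center at the hub, so a smaller factor may be possible when $\cN\subseteq\cM$.

\appendix
\begin{center}
{\bf\Large Appendix}
\end{center}

\section{When Best Locations Need Not Exist}\label{app}

Some condition on $\cM$ is needed for \eqref{eq:target} to be true. If all agents are at $0\in\mathbb R$, $\cM=(0,1]$ and $k\ge\alpha$, then every clustering is blocked, whatever $\beta$ is. It is enough to exclude this kind of degeneracy.

\begin{proposition}
Suppose that every agent at distance zero from $\cM$ is located in $\cM$, as is the case when $\cM$ is closed in $\cX$. Let $\beta(\alpha)$ be the factor of Theorem \ref{thm:main} or of Theorem \ref{thm:sharp}. Then the $(\alpha,\beta(\alpha))$-core is non-empty for every $\alpha>1$.
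\end{proposition}

\begin{proof}
Let $q=n/(k+\frac12)$ and $\alpha'=\alpha(k+\frac12)/k$, so that $\alpha'q=\alpha n/k$. There are at most $k$ disjoint sets of at least $q$ agents. Both proofs therefore remain valid with $q$ and $\alpha'$ in place of $n/k$ and $\alpha$. They show that the $(\alpha,\beta(\alpha'))$-core is non-empty whenever the set of locations is finite. Since $\beta(\cdot)$ is strictly decreasing, $\lambda=\beta(\alpha)/\beta(\alpha')>1$.

For each non-empty group $S$, choose $y_S\in\cM$ with $\mu(S,y_S)\le\lambda\inf_{y\in\cM}\mu(S,y)$. This is clearly possible if the infimum is positive. If it is zero, all members of $S$ share one point at distance zero from $\cM$, and this point serves as $y_S$. Let $Y$ be in the $(\alpha,\beta(\alpha'))$-core for the finite set of locations $y_S$. For every $S$ with $|S|\ge\alpha n/k$ and every $y\in\cM$,
\[
\sum_{i\in S}d(i,Y)\le\beta(\alpha')\sum_{i\in S}d(i,y_S)\le\beta(\alpha)\sum_{i\in S}d(i,y).\qedhere
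\]
\end{proof}

\end{document}
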